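\documentclass{article}
\usepackage[width=14.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{The quasi-Assouad dimension and Assouad spectrum of stochastically self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random recursive self-similar sets in $\R^d$ with no separation condition. When finitely many maps are used, the quasi-Assouad dimension obeys a dichotomy. It equals either the similarity dimension or the quasi-Assouad dimension of the deterministic attractor of all the maps, and the Frostman exponent of the mean measure decides which. For every law, the Assouad spectrum is bounded below by a reparametrised Legendre transform of the $L^q$ spectrum of the mean measure. This bound is the exact value under asymptotically weak separation, and on the line for exponentially separated systems and for all equicontractive algebraic systems. In particular, we obtain the Assouad spectrum of every linear projection of planar fractal percolation. The method also gives the Assouad spectrum of random recursive Bedford--McMullen carpets.
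\end{abstract}

\section{Introduction}

The Assouad dimension measures a set at the location and the pair of scales where it is thickest. Two relatives keep the scales apart: the quasi-Assouad dimension of L\"u and Xi \cite{LX} and the Assouad spectrum of Fraser and Yu \cite{FY1}. The book \cite{Fr} is a general reference.

Logarithms are to base $2$. Let $\D_n$ be the family of half-open dyadic cubes of side $2^{-n}$ in $\R^d$, and let $N_n(E)$ be the number of them that meet a bounded set $E$. For $0\le n\le m$ put $N_{n,m}(E)=\max_{Q\in\D_n}N_m(E\cap Q)$. For $\theta\in(0,1)$,
\[
\dim_A^\theta E=\limsup_{m\to\infty}\frac{\log N_{\lfloor\theta m\rfloor,m}(E)}{(1-\theta)m},
\qquad
\dim_{qA}E=\lim_{\theta\to1}\limsup_{m\to\infty}\max_{n\le\theta m}\frac{\log N_{n,m}(E)}{m-n}.
\]
One has $\dim_HE\le\overline\dim_BE\le\dim_A^\theta E\le\dim_{qA}E\le\dim_AE$.

The Assouad dimension of a random recursive set is typically as large as the construction allows \cite{FMT}. In contrast, Fraser and Yu \cite{FY2} found that the Assouad spectrum of Mandelbrot percolation is constant. Troscheit \cite{T} proved that $\dim_{qA}F=\dim_HF$ almost surely for stochastically self-similar sets with the uniform open set condition, and finer results for separated constructions followed in \cite{T2,BRT}. He conjectured in \cite[Section 4.2]{T} that the separation condition could be dropped.

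Less is known once there are overlaps. The Hausdorff and box-counting dimensions still agree \cite{LW}. For axis projections of random Cantor sets, their common value is a minimum over a parameter $q\in[0,1]$, by work of Dekking and Grimmett \cite{DG} and Falconer \cite{F89}. For deterministic self-similar sets, the equality $\dim_{qA}=\dim_H$ is a well-known problem; see \cite[Question 17.5.3]{Fr} and \cite{FFK}.

We show that the overlapping random case is governed by one deterministic object, the mean $\nu$ of the natural random measure. Let $s$ be the similarity dimension, and let $\alpha$ and $\tau$ be the Frostman exponent and $L^q$ spectrum of $\nu$. If $\alpha\ge s$, then the conclusion of Troscheit's theorem holds. If $\alpha<s$ and finitely many maps are used, then $\dim_{qA}F$ jumps to the largest possible value, that of the support of $\nu$. Neither statement assumes anything about the overlaps. This identifies when the conjecture holds, and shows that it fails in simple examples. For a large class of systems with $\alpha<s$ we find the whole spectrum:
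\begin{equation}\label{eq:intro}
\dim_A^\theta F=\min_{0\le q\le1}\Big(q\,\frac{s-\theta\alpha}{1-\theta}-\tau(q)\Big).
\end{equation}
Thus the Assouad spectrum of the random set runs along the increasing part of the multifractal spectrum of $\nu$. A Legendre transform also describes the Assouad spectrum of deterministic Gatzouras--Lalley carpets \cite{BFKR}.

The proof has two main steps. Covering numbers of overlapping sets do not form a Galton--Watson process. However, revealing one generation at a time produces self-bounding functions, and this shows that maximal local covering numbers agree with their expectations up to logarithmic factors. We then compute the covering number of a union of exponentially many independent copies of $F$. Concavity shows that, up to a constant, the union is smallest when the copies lie exactly on top of each other. This is why the lower bound needs no separation.

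We do not prove \eqref{eq:intro} for all systems. That statement contains the deterministic problem above; see Section~\ref{sec:left}.

\section{Random recursive sets and main results}

A \emph{random iterated function system} (RIFS) is a random list $(f_1,\dots,f_N)$ of similarities of $\R^d$, with ratios $c_1,\dots,c_N$. The list may be empty and may contain repetitions. The following condition is assumed throughout.

\begin{cond}
There are constants $\sN$ and $0<c_{\min}\le c_{\max}<1$ and a closed ball $\Delta$ such that, almost surely, $N\le\sN$, $c_{\min}\le c_i\le c_{\max}$ and $f_i(\Delta)\subseteq\Delta$. Moreover $\E N>1$.
\end{cond}

We rescale so that $\Delta$ has diameter $1$. Build a Galton--Watson tree by attaching an independent copy of the list to each node and giving the node one child for each entry. Let $f_v$ be the composition of the maps on the path from the root to $v$, and let $c_v$ be its ratio. The \emph{random recursive set} is
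\[
F=\bigcap_{k\ge0}\ \bigcup_{|v|=k}f_v(\Delta).
\]
We write $F_v$ for the set generated by the subtree at $v$, and $\rho=\Prob(F\ne\varnothing)>0$. Almost sure statements about the size of $F$ are conditioned on $F\neq\varnothing$.

\begin{defn}
The \emph{similarity dimension} is the number $s>0$ with $\E\sum_ic_i^s=1$. The \emph{mean measure} is the unique probability measure $\nu$ on $\Delta$ with
$\nu=\E\sum_ic_i^s\,f_i\nu$. We denote its support by $S$ and put
\[
\alpha=\lim_{n\to\infty}-\frac1n\log\max_{Q\in\D_n}\nu(Q),\qquad
\tau(q)=\lim_{n\to\infty}-\frac1n\log\sum_{Q\in\D_n}\nu(Q)^q\quad(0\le q\le1),
\]
with $0^0=0$. Finally, we set
\[
\tau^*(\beta)=\min_{0\le q\le1}\big(q\beta-\tau(q)\big),\qquad
\gamma=\max\{0,s-\alpha\},\qquad u_\theta=\frac{\gamma\theta}{1-\theta}.
\]
\end{defn}

The limits exist by Lemma~\ref{lma:limits}. Almost surely $f_i(S)\subseteq S$ for all $i$, and so $F\subseteq S$.

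We call the RIFS \emph{finite} if only finitely many distinct maps $g_1,\dots,g_\ell$ occur. In that case let $r_i$ be the ratio of $g_i$ and let $m_i>0$ be the expected number of times it appears in the list. Then $S$ is the attractor of $\{g_i\}$, and $\nu$ is the self-similar measure with weights $m_ir_i^s$. For a word $w$, write $g_w$, $r_w$ and $m_w$ for the corresponding composition and products. Let $W_n$ be the set of minimal words with $r_w\le2^{-n}$.

A finite RIFS is \emph{asymptotically weakly separated} if
\[
\max_{Q\in\D_n}\#\{g_w: w\in W_n,\ g_w(\Delta)\cap Q\ne\varnothing\}=2^{o(n)}.
\]
Here maps are counted rather than words, so exact overlaps are allowed. On the line, it is \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $k$, distinct words of length $k$ with equal linear parts have translation parts at least $c^k$ apart.

\subsection{Main results}

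\begin{theo}[Main Theorem]\label{thm:main}
For every RIFS the following hold almost surely.
\begin{enumerate}
\item[(i)] If $\alpha\ge s$, then $\dim_{qA}F=\dim_HF=s$.
\item[(ii)] If $\alpha<s$, then $\dim_BS\le\dim_{qA}F\le\dim_{qA}S$. If the RIFS is also finite, then
\[
\dim_{qA}F=\dim_{qA}S.
\]
\item[(iii)] $\dim_HF=\dim_BF=\tau^*(s)$, and for all $\theta\in(0,1)$,
\[
\tau^*(s+u_\theta)\le\dim_A^\theta F\le\tau^*(s)+u_\theta.
\]
\end{enumerate}
\end{theo}

Under the uniform open set condition, a cube of $\D_n$ meets boundedly many cylinders of comparable size. Then $\alpha\ge s$ by \eqref{eq:EZ} below, so (i) contains the main theorem of \cite{T}. The following criterion is immediate.

\begin{cor}
If $\tau^*(s)<\dim_BS$, then $\dim_{qA}F=\dim_HF$ almost surely if and only if $\alpha\ge s$. For any finite RIFS, this equality holds if and only if $\alpha\ge s$ or $\tau^*(s)=\dim_{qA}S$.
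\end{cor}

\begin{theo}\label{thm:formula}
Assume one of the following.
\begin{enumerate}
\item[(a)] The RIFS is finite and asymptotically weakly separated.
\item[(b)] The RIFS is finite, $d=1$, and it is exponentially separated.
\item[(c)] The RIFS is finite, $d=1$, and $g_i(x)=\lambda x+t_i$ with $\lambda$ and all $t_i$ algebraic.
\item[(d)] The measure $\nu$ has lower Hausdorff dimension $d$.
\end{enumerate}
Then, almost surely, $\dim_A^\theta F=\tau^*(s+u_\theta)$ for all $\theta\in(0,1)$.
\end{theo}

In case (a), $\tau^*$ is the Hausdorff multifractal spectrum of $\nu$ on $[\tau'(1-),\tau'(0+)]$, by \cite{Fe}. For finite systems on the line, (d) holds exactly when the random walk entropy is at least the modulus of the Lyapunov exponent \cite{KK,OAI}. We do not use either fact.

Both theorems rest on a comparison with expectations. Put
\[
a(n,m)=\max_{Q\in\D_n}\E N_m(F\cap Q),\qquad A(n,m)=\max_{0\le j\le n}a(n-j,m-j).
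\]

\begin{theo}\label{thm:avg}
For every RIFS there is $C>0$ such that, almost surely, for all large $m$ and all $0\le n\le m$,
\[
m^{-C}A(n,m)\le N_{n,m}(F)\le m^3A(n,m).
\]
\end{theo}

\section{Proofs of the main results}

Constants implicit in $\lesssim$ and $\asymp$ depend only on the RIFS. For $Q\in\D_n$, let $Q^+$ be its closed $2^{-n}$-neighbourhood. We often use the following fact: if $g$ is a similarity of ratio $\asymp2^{-j}$, then each cube of $g(\D_k)$ meets boundedly many cubes of $\D_{k+j}$, and conversely.

\subsection{Stopping sets and the mean measure}

For $t\ge0$, let $\Xi_t$ be the set of nodes $v$ that are first on their line of descent to satisfy $c_v\le2^{-t}$. These nodes have $c_v\ge c_{\min}2^{-t}$ and generation $O(t+1)$. Given the lists at all nodes of ratio greater than $2^{-t}$, the sets $F_v$, $v\in\Xi_t$, are independent copies of $F$. Iterating the definitions gives
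\begin{equation}\label{eq:stop}
F=\bigcup_{v\in\Xi_t}f_v(F_v),\qquad \nu=\E\sum_{v\in\Xi_t}c_v^s\,f_v\nu.
\end{equation}
For $Q\in\D_n$ put $Z_n(Q)=\#\{v\in\Xi_n:f_v(\Delta)\cap Q\ne\varnothing\}$. By \eqref{eq:stop},
\begin{equation}\label{eq:EZ}
2^{sn}\nu(Q)\le\E Z_n(Q)\lesssim2^{sn}\nu(Q^+).
\end{equation}

On non-extinction, the nodes with an infinite line of descent form a supercritical Galton--Watson tree with bounded offspring, and this grows exponentially \cite{AN}. Each such node of generation $\lfloor n/\log(1/c_{\min})\rfloor$ lies in $\Xi_n$ or has a descendant there. Hence there is $\eta>0$ such that, almost surely on non-extinction,
\begin{equation}\label{eq:growth}
\#\Xi_n\ge2^{\eta n}\quad\text{for all large }n.
\end{equation}

The next argument is that of Peres and Solomyak \cite{PS}. We include it because the RIFS need not be finite. Put $\Theta_n(q)=\sum_{Q\in\D_n}\nu(Q)^q$.

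\begin{lma}\label{lma:limits}
The limit $\alpha$ exists, and $n^{-1}\log\Theta_n$ converges uniformly on $[0,1]$ to a continuous function $-\tau$. Moreover $-\tau(0)=\dim_BS$.
\end{lma}

\begin{proof}
For $Q\in\D_n$, let $\nu_Q$ be the part of the expectation in \eqref{eq:stop} that comes from nodes counted by $Z_n(Q)$. Then $\nu_Q\le\nu$, the two measures agree on $Q$, and $\nu_Q$ is carried by $Q^+$. Also, $\nu_Q$ is a mixture of similar copies of $\nu$ with ratios $\asymp2^{-n}$.

It follows that $M_n=\max_{Q\in\D_n}\nu(Q)$ satisfies $M_{n+k}\lesssim M_nM_k$, so $\alpha$ exists. By concavity of $x\mapsto x^q$,
\[
\sum_{Q'\in\D_{n+k}}\nu_Q(Q')^q\gtrsim\nu(Q)^q\,\Theta_k(q).
\]
Each $Q'$ meets boundedly many $Q^+$. Summing over $Q$ gives $\Theta_{n+k}\ge c\,\Theta_n\Theta_k$, with $c>0$ independent of $q$. So the limit $-\tau$ exists and equals $\sup_nn^{-1}\log(c\Theta_n)$. It is convex and lower semicontinuous, hence continuous on $[0,1]$. The convergence is uniform because each $\Theta_n$ is monotone. Finally, $\Theta_n(0)\asymp N_n(S)$.
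\end{proof}

In particular, $\E Z_n(Q)\le2^{\gamma n+o(n)}$ uniformly in $Q$. We write $\psi(q)=qs-\tau(q)$, so that $\tau^*(s+u)=\min_{0\le q\le1}(qu+\psi(q))$.

\begin{lma}\label{lma:many}
If $\gamma>0$, there are cubes $Q_n\in\D_n$ with $\Prob\big(Z_n(Q_n)\ge2^{\gamma n-o(n)}\big)\ge2^{-o(n)}$.
\end{lma}

\begin{proof}
Let $Q_n$ maximise $\nu$ on $\D_n$, and put $Z=Z_n(Q_n)$. Then $\E Z=2^{\gamma n+o(n)}$. For a node $w$ with $w\in\Xi_n$ or $c_w>2^{-n}$, let $z(w)$ be the expected contribution of its subtree to $Z$, given $f_w$. In the first case $z(w)\le1$. In the second, \eqref{eq:stop} with $2^{-t}=2^{-n}/c_w$ gives
\[
z(w)\lesssim2^{st}\nu\big(f_w^{-1}Q_n^+\big)\le2^{\gamma n+o(n)}.
\]
The sum of $z(w)$ over one generation has expectation at most $\E Z$, and $O(n)$ generations occur. Sorting pairs of nodes by their last common ancestor, we get
\[
\E Z^2=\E Z+\E\sum_{w\ne w'\text{ siblings}}z(w)z(w')\le2^{\gamma n+o(n)}\,\E Z.
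\]
The Paley--Zygmund inequality completes the proof.
\end{proof}

\subsection{Concentration of covering numbers}

We use the following inequality of Boucheron, Lugosi and Massart \cite[Theorem 6.12]{BLM}. Let $X\ge0$ be a function of finitely many independent variables. Suppose that, for each $i$, there is a function $X_i$ of all the variables except the $i$th, such that
\[
0\le X-X_i\le1\quad\text{and}\quad\sum_i(X-X_i)\le X.
\]
Such an $X$ is called self-bounding, and it satisfies
\begin{equation}\label{eq:BLM}
\E e^{tX}\le\exp\big((e^t-1)\,\E X\big)\qquad(t\ge0).
\end{equation}

\begin{lma}\label{lma:conc}
Let $Q\in\D_n$, $m\ge n$ and $B\ge1$. Suppose that $\E N_m(g(F)\cap Q)\le B$ for every map $g$ that can occur as some $f_v$, including the identity. Then
\[
\E\exp\Big(\frac{N_m(F\cap Q)}{C(m+1)B}\Big)\le e,
\]
where $C$ depends only on $d$, $\sN$ and $c_{\max}$.
\end{lma}

\begin{proof}
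Put $Y=N_m(F\cap Q)$, $B'=2^d\sN B$ and $K=\lceil m/\log(1/c_{\max})\rceil$. For $k\le K$, let $\mathcal F_k$ be generated by the lists at nodes of generation less than $k$. Let $\mathcal F_{K+1}$ be generated by the whole tree. Set $Y_k=\E(Y\mid\mathcal F_k)$.

Fix $k\le K$ and condition on $\mathcal F_k$. For a node $v$ of generation $k$ and a cube $R\in\D_m$ inside $Q$, let
\[
x_v(R)=\Prob\big(f_v(F_v)\cap R\ne\varnothing\mid\mathcal F_{k+1}\big).
\]
The vectors $x_v$ are independent. The subtrees remain independent given $\mathcal F_{k+1}$, so
\[
Y_{k+1}=\sum_R\Big(1-\prod_v\big(1-x_v(R)\big)\Big).
\]
We have $\sum_Rx_v(R)\le B'$. For $k<K$ this follows by applying the hypothesis to each child of $v$. For $k=K$ it holds because $f_v(\Delta)$ meets at most $2^d$ cubes of $\D_m$.

Replacing $x_v$ by zero lowers $Y_{k+1}$ by
\[
\sum_Rx_v(R)\prod_{w\ne v}\big(1-x_w(R)\big)\in[0,B'].
\]
These decrements sum to at most $Y_{k+1}$. Indeed, for independent events, the probability that exactly one occurs is at most the probability that at least one occurs. So $Y_{k+1}/B'$ is self-bounding.

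Since $e^{1/(k+2)}-1\le1/(k+1)$, inequality \eqref{eq:BLM} shows that $\exp\big(Y_k/((k+1)B')\big)$ is a supermartingale for $0\le k\le K+1$. As $Y_0\le B'$ and $Y_{K+1}=Y$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Write $A=A(n,m)$, and note that $A\ge a(0,m-n)\gtrsim1$. Let $g$ be a similarity of ratio $\asymp2^{-j}$, and let $Q\in\D_n$. If $j\le n$, then $\E N_m(g(F)\cap Q)\lesssim a(n-j,m-j)$. If $j>n$, then this expectation is $\lesssim\E N_{m-n}(F)\lesssim a(0,m-n)$. So Lemma~\ref{lma:conc} applies with $B\asymp A$, and
\[
\Prob\big(N_m(F\cap Q)>m^3A\big)\le e^{1-cm^2}.
\]
Only $O(2^{dm})$ cubes of levels $n\le m$ meet $\Delta$. The Borel--Cantelli lemma gives the upper bound.

For the lower bound, choose $j\le n$ and $Q\in\D_{n-j}$ such that $Y=N_{m-j}(F\cap Q)$ has mean $A$. Since $A(n-j,m-j)\le A$, Lemma~\ref{lma:conc} gives $\E Y^2\lesssim m^2A^2$. Hence $\Prob(Y\ge A/2)\gtrsim m^{-2}$.

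Let $i=\lceil3\eta^{-1}\log m\rceil$, and call $v\in\Xi_{j+i}$ good if $N_{m-j}(F_v\cap Q)\ge A/2$. The probability that $\#\Xi_{j+i}\ge m^3$ and no node is good is at most $e^{-cm}$. By \eqref{eq:growth} and Borel--Cantelli, there is almost surely a good node $v$ for all large $m$ and all $n\le m$. The set $f_v(F_v\cap Q)\subseteq F$ has diameter $\lesssim2^{-n}$ and meets $\gtrsim A$ cubes of $\D_{m+i}$. Therefore $N_{n,m}(F)\gtrsim2^{-di}A$.
\end{proof}

\subsection{Unions of independent copies}

Let $h(Q)=\Prob(F\cap Q\ne\varnothing)$, and for real $M\ge0$ define
\[
\varphi_k(M)=\sum_{Q\in\D_k}\min\{1,Mh(Q)\}.
\]
This is non-decreasing in $k$ and in $M$, and concave in $M$. In particular $\varphi_k(tM)\ge t\varphi_k(M)$ for $0\le t\le1$. Also $\varphi_k(1)=\E N_k(F)\ge\rho$.

\begin{lma}\label{lma:union}
Let $F_1,\dots,F_M$ be independent copies of $F$, and let $G_1,\dots,G_M$ be similarities with ratios in $[c_{\min}2^{-n},2^{-n}]$. Then
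\[
\E N_{n+k}\Big(\bigcup_iG_i(F_i)\Big)\gtrsim\varphi_k(M)\ge\E N_k\Big(\bigcup_iF_i\Big).
\]
\end{lma}

\begin{proof}
The second inequality is the union bound. For $R\in\D_{n+k}$, let $h_i(R)$ be the probability that $G_i(F_i)$ meets $R$. By independence and concavity, the left-hand side is at least $1-e^{-1}$ times
\[
\sum_R\min\Big\{1,\sum_ih_i(R)\Big\}\ge\frac1M\sum_i\sum_R\min\{1,Mh_i(R)\}.
\]
For $Q\in\D_k$, the probability $h(Q)$ is at most the sum of $h_i(R)$ over those $R$ that meet $G_i(Q)$. Each $R$ arises from boundedly many $Q$. Since $x\mapsto\min\{1,x\}$ is subadditive, the sum over $R$ on the right is $\gtrsim\varphi_k(M)$ for each $i$.
\end{proof}

\begin{prop}\label{prop:copies}
Uniformly in $M\ge0$ and $q\in[0,1]$,
\begin{equation}\label{eq:phiup}
\varphi_k(M)\le M^q\,2^{k\psi(q)+o(k)}.
\end{equation}
Moreover, $k^{-1}\log\varphi_k(2^{uk})\to\tau^*(s+u)$ for every $u\ge0$.
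\end{prop}

\begin{proof}
We have $h(Q)\le\E Z_k(Q)\lesssim2^{sk}\nu(Q^+)$ and $\min\{1,x\}\le x^q$. This gives \eqref{eq:phiup}, and hence the upper bound for the limit.

Fix an integer $L\ge1$. Let $R_1,\dots,R_J$ be the cubes of $\D_L$ for which $z_j=\E Z_L(R_j)$ is positive. We claim that there are $c>0$, independent of $L$, and $M_0=M_0(L)\ge1$ such that
\begin{equation}\label{eq:rec}
\varphi_{k+L}(M)\ge c\sum_j\varphi_k(Mz_j)\qquad(k\ge0,\ M\ge M_0).
\end{equation}
Take $\lfloor M\rfloor$ independent trees, and let $Z_j$ be the sum of their values of $Z_L(R_j)$. If $M_0$ is large, then $\Prob(Z_j\ge Mz_j/2)\ge1/2$ for every $j$, by the law of large numbers. Let $U_j\subseteq R_j^+$ be the union of the sets $f_v(F_v)$ over the nodes counted by $Z_j$. Each cube of $\D_{k+L}$ meets boundedly many $R_j^+$. The two inequalities of Lemma~\ref{lma:union} now give
\[
\varphi_{k+L}(M)\gtrsim\sum_j\E N_{k+L}(U_j)\gtrsim\sum_j\E\varphi_k(Z_j)\ge\frac14\sum_j\varphi_k(Mz_j),
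\]
which is \eqref{eq:rec}.

Put $\psi_L(q)=L^{-1}\log\sum_jz_j^q$, and let $q_0$ minimise $qu+\psi_L(q)$ on $[0,1]$. Define
\[
p_j=z_j^{q_0}2^{-L\psi_L(q_0)},\qquad b=\frac1L\sum_jp_j\log z_j,\qquad H=-\frac1L\sum_jp_j\log p_j.
\]
Then $b=\psi_L'(q_0)$ and $H=\psi_L(q_0)-q_0b$. By minimality, $u+b\ge0$ if $q_0<1$, and $u+b\le0$ if $q_0>0$. Hence
\begin{equation}\label{eq:opt}
q_0u+\psi_L(q_0)=H+\min\{0,u+b\}=H-(u'-u),\qquad u'=\max\{u,-b\}.
\end{equation}

Let $\eps>0$. By the law of large numbers for $(p_j)$, for large $k$ there are at least $2^{(H-\eps)kL}$ words $j_1\dots j_k$ such that
\[
\log(z_{j_1}\cdots z_{j_i})\ge ibL-\eps kL\ge-(u'+\eps)kL\qquad(0\le i\le k).
\]
Take $M=2^{(u'+2\eps)kL}$. Along each such word, $Mz_{j_1}\cdots z_{j_i}\ge2^{\eps kL}\ge M_0$. We may therefore iterate \eqref{eq:rec} along these words, which gives $\varphi_{kL}(M)\ge c^k2^{(H-\eps)kL}\rho$. By concavity and \eqref{eq:opt},
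\[
\varphi_{kL}(2^{ukL})\ge2^{-(u'-u+2\eps)kL}\varphi_{kL}(M)\ge\rho\,c^k\,2^{(q_0u+\psi_L(q_0)-3\eps)kL}.
\]
Monotonicity deals with indices that are not multiples of $L$. By \eqref{eq:EZ}, $\psi_L(q)\ge qs+L^{-1}\log\Theta_L(q)$. Letting $\eps\to0$, we obtain
\[
\liminf_{k\to\infty}\frac{\log\varphi_k(2^{uk})}k\ge\min_{0\le q\le1}\Big(q(s+u)+\frac{\log\Theta_L(q)}L\Big)+\frac{\log c}L.
\]
Now let $L\to\infty$ and use Lemma~\ref{lma:limits}.
\end{proof}

\subsection{Proof of the Main Theorem}

Throughout, $k=m-n$. If $n=\lfloor\theta m\rfloor$, then $\gamma n=u_\theta k+O(1)$.

\begin{proof}[Proof of (iii)]
Since $A(0,m)\asymp\varphi_m(1)$, Theorem~\ref{thm:avg} and Proposition~\ref{prop:copies} give $\dim_BF=\tau^*(s)$.

The equality with $\dim_HF$ goes back to \cite{LW}; here is a short argument. Select from $\Xi_L$, greedily, a maximal family with pairwise disjoint balls $f_v(\Delta)$. It has $\gtrsim N_L(F)$ members. Repeating the selection below each selected node gives a random recursive subset of $F$ with the open set condition. By \cite{F86,MW}, with positive probability its Hausdorff dimension is its similarity dimension, which is at least $\tau^*(s)-o(1)$ as $L\to\infty$. By \eqref{eq:growth}, $F$ contains arbitrarily many independent scaled copies of itself, so this lower bound holds almost surely.

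For $Q\in\D_n$, \eqref{eq:stop} gives $\E N_m(F\cap Q)\lesssim\E Z_n(Q)\,\varphi_k(1)$. Hence, uniformly in $n\le m$,
\begin{equation}\label{eq:easy}
A(n,m)\le2^{\gamma n+k\tau^*(s)+o(m)}.
\end{equation}
If $\gamma>0$, then Lemmas~\ref{lma:union} and \ref{lma:many} give
\begin{equation}\label{eq:low}
a(n,m)\gtrsim\E N_m(F\cap Q_n^+)\gtrsim\E\varphi_k\big(Z_n(Q_n)\big)\ge2^{-o(m)}\varphi_k(2^{\gamma n}).
\end{equation}
If $\gamma=0$, we use $A(n,m)\ge a(0,k)\gtrsim\varphi_k(1)$ instead. The bounds on $\dim_A^\theta F$ now follow from Theorem~\ref{thm:avg} and Proposition~\ref{prop:copies}.
\end{proof}

\begin{proof}[Proof of (i)]
Here $\gamma=0$, so \eqref{eq:easy} and Theorem~\ref{thm:avg} give $\dim_{qA}F\le\tau^*(s)$. Since $\Theta_n(q)\ge(\max_Q\nu(Q))^{q-1}$, we have $-\tau(q)\ge(1-q)\alpha\ge(1-q)s$. Together with $\tau(1)=0$, this gives $\tau^*(s)=s$.
\end{proof}

\begin{proof}[Proof of (ii)]
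The upper bound holds because $F\subseteq S$. As $\theta\to1$ we have $u_\theta\to\infty$. By continuity of $\tau$, it follows that $\tau^*(s+u_\theta)\to-\tau(0)=\dim_BS$. So (iii) gives the lower bound.

Now let the RIFS be finite. We will find accurate copies of all of $S$ inside $F$. As $\nu$ is a self-similar measure with positive weights, $\nu(B(x,2^{-l}))\ge2^{-Cl}$ for all $x\in S$ and $l\ge1$. Also $\#\Xi_l\le2^{Cl}$. By \eqref{eq:stop}, some $f_v(\Delta)$ with $v\in\Xi_l$ meets $B(x,2^{-l})$ with probability at least $2^{-2Cl}$. Such a node survives with conditional probability $\rho$. Hence, for some constant $C'$,
\begin{equation}\label{eq:hit}
\Prob\big(F\cap B(x,2^{1-l})\ne\varnothing\big)\ge2^{-C'l}\qquad(x\in S,\ l\ge1).
\end{equation}

Fix an integer $T$ with $\gamma T/2>d^2+d+C'+1$, and put $n=Tl$. Condition on the lists above $\Xi_n$, and suppose that $Z_n(Q_n)\ge2^{\gamma n/2}$. After rescaling $Q_n$ to the unit cube, the maps counted by $Z_n(Q_n)$ lie in a bounded subset of the space of affine maps, which has dimension $d^2+d$. By the pigeonhole principle, for large $l$ at least $2^{(C'+1)l}$ of these nodes have maps within $2^{-n-l}$, uniformly on $\Delta$, of a single one of the maps, say $G$.

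Take a $2^{-l}$-net of $S$ with $O(2^{dl})$ points. By \eqref{eq:hit}, with conditional probability $1-O(2^{dl}e^{-2^l})$, every net point is within $2^{1-l}$ of $F_v$ for one of these nodes $v$. In that case $G(S)$ lies in the $4\cdot2^{-n-l}$-neighbourhood of $F$. By Lemma~\ref{lma:many}, all of this happens with probability at least $2^{-o(n)}$.

Apply this to the independent subtrees rooted in $\Xi_n$. By \eqref{eq:growth} and Borel--Cantelli, almost surely one of them succeeds for every large $l$. So there is a similarity $G'$ of ratio $\asymp2^{-2Tl}$ such that $G'(S)$ lies within $O(2^{-2Tl-l})$ of $F$. Therefore
\[
N_{2Tl+i,\,2Tl+l}(F)\gtrsim N_{i,l}(S)\qquad(0\le i\le l).
\]
If $i\le\theta l$, the ratio of the two indices on the left is at most $(2T+\theta)/(2T+1)<1$. Hence $\dim_{qA}F\ge\dim_{qA}S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Only the upper bound is needed. Fix $\theta$, and put $u=u_\theta$, $n=\lfloor\theta m\rfloor$ and $k=m-n$.

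\medskip\noindent\emph{Case (d).}
For $\eps>0$ and large $j$, at least half the mass of $\nu$ lies in cubes of $\D_j$ of mass at most $2^{-(d-\eps)j}$. Thus $-\tau(q)\ge(1-q)d$, and $\tau^*(s+u)\ge\min\{d,s+u\}$. By Theorem~\ref{thm:main}(iii), $\dim_A^\theta F\le\min\{d,s+u\}$.

\medskip
In the other cases the RIFS is finite. The expected number of nodes $v\in\Xi_j$ with $f_v=g$ is
\[
\Lambda_j(g)=\sum_{w\in W_j,\ g_w=g}m_w.
\]
Group the nodes according to their maps. The second inequality of Lemma~\ref{lma:union}, Jensen's inequality and \eqref{eq:phiup} give, for $Q\in\D_j$ and $q\in[0,1]$,
\begin{equation}\label{eq:group}
\E N_{j+k}(F\cap Q)\lesssim\sum_{g(\Delta)\cap Q\ne\varnothing}\varphi_k(\Lambda_j(g))
\le2^{k\psi(q)+o(k)}\sum_{g(\Delta)\cap Q\ne\varnothing}\Lambda_j(g)^q.
\end{equation}

\medskip\noindent\emph{Case (a).}
The last sum has $2^{o(j)}$ non-zero terms, and $\Lambda_j(g)\le\E Z_j(Q)\le2^{\gamma j+o(j)}$. Maximising over $j\le n$ gives $A(n,m)\le2^{k(qu+\psi(q))+o(m)}$. Now minimise over $q$ and apply Theorem~\ref{thm:avg}.

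\medskip\noindent\emph{Cases (b) and (c).}
For a positive probability vector $p$, let $\mu_p$ be the self-similar measure of $(g_i)$ with weights $p$. For $t>1$, let $\tau_p(t)$ be its $L^t$ spectrum, defined in the same way as $\tau$. Define $T_p(t)$ by $\sum_ip_i^tr_i^{-T_p(t)}=1$. We use Shmerkin's theorem \cite[Theorem 6.6 and Proposition 6.8]{Sh}; see also \cite[Theorem 3.1]{BF}. In case (b) it states that $\tau_p(t)=\min\{t-1,T_p(t)\}$. In case (c) it states that
\[
\tau_p(t)=\min\Big\{t-1,\ \lim_{j\to\infty}\frac{\log\sum_gp^{(j)}(g)^t}{j\log|\lambda|}\Big\},
\qquad p^{(j)}(g)=\sum_{|w|=j,\ g_w=g}p_w.
\]

\emph{Step 1: given $\delta>0$, we may assume that}
\begin{equation}\label{eq:delta}
\tau_p(t)\ge\min\{t-1,\ T_p(t)-\delta(t-1)\}\quad\text{for all }p\text{ and all }t>1.
\end{equation}
In case (b) there is nothing to prove. In case (c) we follow an idea of \cite{BF} and pass to the $L$th iterate of the RIFS. This changes none of $F$, $s$ and $\nu$. The distinct maps of the iterate have the form $x\mapsto\lambda^Lx+y$.

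Fix a word $(y'_i)_{i<j}$ in these maps, and let $(y_i)_{i<j}$ be any word with the same composition. Put
\[
\xi_e=\sum_{i\ge e}\lambda^{(i-e)L}(y_i-y_i')=-\sum_{i<e}\lambda^{(i-e)L}(y_i-y_i')\qquad(0\le e\le j).
\]
Then $\xi_0=0$ and $y_e-y'_e=\xi_e-\lambda^L\xi_{e+1}$, so the $\xi_e$ determine the word. The first sum expands in non-negative powers of $\lambda$ and the second in negative powers, with coefficients among the differences of the $t_i$.

Consider the number field generated by $\lambda$ and the $t_i$, and let $D$ be its degree. The two expansions bound $\xi_e$, independently of $L$ and of the words, at every non-archimedean place and at every archimedean place where $|\lambda|\ne1$. The bound is $1$ at all but finitely many places, so $\xi_e$ lies in a fixed fractional ideal. At the remaining archimedean places, $|\xi_{e+1}-\lambda^{-L}\xi_e|=O(L)$. A fractional ideal is a lattice under the Minkowski embedding. So, given $\xi_e$, there are at most $K=O(L^D)$ choices of $\xi_{e+1}$.

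Thus at most $K^j$ words of length $j$ share a map. H\"older's inequality gives $\sum_gp^{(j)}(g)^t\le K^{j(t-1)}(\sum_ip_i^t)^j$. This proves \eqref{eq:delta} with $\delta=\log K/(L\log|\lambda|^{-1})$, which tends to $0$ as $L\to\infty$.

\emph{Step 2: a lower bound for $\tau^*(s+u)$.}
Define $P(q)$ by $\sum_im_i^qr_i^{P(q)}=1$. Since $\nu=\sum_{w\in W_j}m_wr_w^s\,g_w\nu$ and $x\mapsto x^q$ is subadditive, we have $\psi\le P$ on $[0,1]$. Let $q_1$ minimise $qu+P(q)$ on $[0,1]$, and let $V$ be the minimum value. Put
\[
p_i=m_i^{q_1}r_i^{P(q_1)},\qquad b=\frac{\sum p_i\log m_i}{-\sum p_i\log r_i}=P'(q_1),\qquad
H=\frac{\sum p_i\log p_i}{\sum p_i\log r_i}=P(q_1)-q_1b.
\]
As in \eqref{eq:opt}, $V=H+\min\{0,u+b\}$.

By the law of large numbers, there is a set of words $w\in W_j$ of total $p$-weight at least $1/2$ on which $m_w/p_w=2^{j(H+b)+o(j)}$. Fix $x_0\in\Delta$, and let $\sigma_j$ be the normalisation of $\sum p_w\delta_{g_w(x_0)}$, summed over this set. For $Q\in\D_j$,
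\[
\sigma_j(Q)\le2\mu_p(Q^+),\qquad 2^{sj}\nu(Q^+)\ge2^{j(H+b)-o(j)}\sigma_j(Q).
\]
H\"older's inequality gives $\sum_Q\sigma_j(Q)^q\ge\big(\sum_Q\sigma_j(Q)^t\big)^{-(1-q)/(t-1)}$ for $0\le q\le1<t$. Hence
\[
\psi(q)\ge q(H+b)+(1-q)\frac{\tau_p(t)}{t-1}.
\]
As $t\downarrow1$ we have $T_p(t)/(t-1)\to H$. So \eqref{eq:delta} yields
\begin{equation}\label{eq:V}
\tau^*(s+u)\ge\min\{H+b+u,\ 1,\ H-\delta\}\ge\min\{1,V-\delta\}.
\end{equation}

\emph{Step 3: conclusion.}
If $\tau^*(s+u)=1$, there is nothing to prove. Otherwise take $\delta<1-\tau^*(s+u)$. Then \eqref{eq:V} gives $P(q_1)\le V\le\tau^*(s+u)+\delta<1$.

Since $\nu(g_i^j(\Delta))\ge(m_ir_i^s)^j$ for all $j$, we have $m_i\le r_i^{-\gamma}$. Consequently
\[
\lim_{t\to\infty}\frac{T_p(t)}t=\min_i\frac{\log p_i}{\log r_i}\ge P(q_1)-q_1\gamma.
\]
Letting $t\to\infty$ in \eqref{eq:delta} and using $P(q_1)<1$, we get $\mu_p(Q^+)\le2^{-j(P(q_1)-q_1\gamma-\delta)+o(j)}$ uniformly for $Q\in\D_j$. Therefore
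\[
\sum_{g(\Delta)\cap Q\ne\varnothing}\Lambda_j(g)^{q_1}
\le\sum_{\substack{w\in W_j\\ g_w(\Delta)\cap Q\ne\varnothing}}m_w^{q_1}
\lesssim2^{jP(q_1)}\mu_p(Q^+)\le2^{j(q_1\gamma+\delta)+o(j)}.
\]
By \eqref{eq:group} and $\psi\le P$, we have $A(n,m)\le2^{kV+\delta n+o(m)}$. Theorem~\ref{thm:avg} gives $\dim_A^\theta F\le\tau^*(s+u)+\delta/(1-\theta)$, and $\delta$ was arbitrary.\qed

\section{Other random models and remaining overlaps}

\subsection{Random recursive self-affine carpets}

Fix integers $2\le b_1<b_2$, and put $\omega=\log b_1/\log b_2$. At each node choose, independently and with a common law, a subset of the maps
\[
(x,y)\mapsto\Big(\frac{x+i}{b_1},\frac{y+i'}{b_2}\Big),\qquad0\le i<b_1,\ 0\le i'<b_2,
\]
of expected size greater than $1$. Let $E$ be the limit set. Its Hausdorff and box-counting dimensions were found in \cite{GL}. The Assouad spectrum of the one-variable model, in which a whole generation shares one choice, was found in \cite{FT}.

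Let $m_i$ be the expected number of maps in column $i$, and let $m_*=\max_im_i$. The projection $F$ of $E$ to the first coordinate satisfies Theorem~\ref{thm:formula}(a), with
\[
s=\log_{b_1}\sum_im_i,\qquad\gamma=\max\{0,\log_{b_1}m_*\},\qquad\psi(q)=\log_{b_1}\sum_im_i^q.
\]

\begin{theo}
Almost surely on non-extinction,
\[
\dim_A^\theta E=
\begin{cases}
\dfrac{(1-\omega)\big(\gamma\theta+\tau^*(s)\big)+(\omega-\theta)s}{1-\theta},&0<\theta\le\omega,\\[2ex]
\omega\gamma+\tau^*\Big(s+\gamma\,\dfrac{\theta-\omega}{1-\theta}\Big),&\omega<\theta<1.
\end{cases}
\]
\end{theo}

\begin{proof}
The spectrum is continuous \cite{FY1}, so it suffices to treat a fixed $\theta\ne\omega$. Let $n=\lfloor\theta m\rfloor$. Choose integers $k,l,l'$ with $b_1^{-k}\asymp b_2^{-l}\asymp2^{-n}$ and $b_2^{-l'}\asymp2^{-m}$. Then $b_1^{-l'}\asymp2^{-\omega m}$. We omit integer parts below.

Let $B_j$ be the supremum of $\E N_m(g(E)\cap Q)$ over $Q\in\D_n$ and over affine maps $g$ with linear part $\operatorname{diag}(b_1^{-j},b_2^{-j})$. Put $B=\sup_jB_j$. A cube of $\D_n$ meets boundedly many rectangles of a grid of generation $l$, so $B_j\lesssim B_l$ for $j<l$. Hence $B\asymp B_j$ for some $j\ge l$.

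The proof of Lemma~\ref{lma:conc} uses only that the maps contract uniformly, so it applies to each $N_m(g(E)\cap Q)$ with a bound $\asymp B$. Generation $j\ge l$ has exponentially many nodes in $m$, and their maps differ only by translations. The two Borel--Cantelli arguments in the proof of Theorem~\ref{thm:avg}, with generation $j$ in place of the stopping set, give $N_{n,m}(E)=2^{o(m)}B$ almost surely.

It remains to compute $B$. A piece of generation at least $l'$ has height $\lesssim2^{-m}$, so its covering numbers are comparable to those of its projection. Thus
\[
\sup_{j\ge l'}B_j\asymp A\big(\max\{0,n-\omega m\},(1-\omega)m\big),
\]
where $a$ and $A$ refer to $F$. For $l\le j\le l'$, the set $g(E)$ has height $\lesssim2^{-n}$, so only the horizontal position of $Q$ matters. Its pieces of generation $l'$ lie in distinct grid rectangles, so their covering numbers add, up to a bounded factor. Counting the expected number of these pieces over the best column, we get
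\[
B_j\asymp
\begin{cases}
m_*^{\max\{0,k-j\}}\;b_1^{s(l'-\max\{j,k\})}\;a\big(0,(1-\omega)m\big),&\theta<\omega,\\
m_*^{l'-j}\;a\big(n-\omega m,(1-\omega)m\big),&\theta>\omega.
\end{cases}
\]
If $\theta<\omega$, the maximum is at $j=l$ or $j=k$, and
\[
\log B=\gamma(1-\omega)n+s(\omega m-n)+\tau^*(s)(1-\omega)m+o(m).
\]
If $\theta>\omega$, we use the bound on $A$ from case (a) above. For the matching lower bound we use \eqref{eq:low} with $j=l$ if $\gamma>0$, and $j=k$ if $\gamma=0$. This gives
\[
\log B=(m-n)\Big(\omega\gamma+\tau^*\Big(s+\gamma\,\frac{\theta-\omega}{1-\theta}\Big)\Big)+o(m).\qedhere
\]
\end{proof}

\subsection{What remains open}\label{sec:left}

For a deterministic system we have $F=S$ and $\tau^*(s+u)=\dim_HS$ for all $u\ge0$. The conclusion of Theorem~\ref{thm:formula} then says that the Assouad spectrum of $S$ is constant. Removing hypotheses (a)--(d) would therefore answer \cite[Question 17.5.3]{Fr}, and we have not done so. For the quasi-Assouad dimension of finite systems, however, Theorem~\ref{thm:main} leaves no probabilistic question. The answer depends only on the deterministic quantities $s$, $\alpha$ and $\dim_{qA}S$.

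\section{Appendix: Examples with overlaps}

\subsubsection*{Example 1}
Percolate the right-angled Sierpi\'nski triangle, keeping each of its three maps independently with probability $p>1/3$, and project to the horizontal axis. The maps $x/2$ and $(x+1)/2$ have mean multiplicities $2p$ and $p$. So $s=\log3p$, $\alpha=\log(3/2)$ and $\tau(q)=-\log((2/3)^q+(1/3)^q)$. For $p\le1/2$ we get $\dim_{qA}F=\dim_HF=s$. For $p>1/2$, put $t=\log(2p)/(1-\theta)$. Then
\[
\dim_A^\theta F=\min_{0\le q\le1}\big(qt+\log(1+2^{-q})\big)=
\begin{cases}
t+\log(3/2),&t\le1/3,\\
-t\log t-(1-t)\log(1-t),&1/3\le t\le1/2,\\
1,&t\ge1/2.
\end{cases}
\]
In particular, $\dim_HF<1=\dim_{qA}F$ for $1/2<p<1/\sqrt2$.

\subsubsection*{Example 2}
Let $1/2<\lambda<1$, and keep each of the maps $\lambda x$ and $\lambda x+1-\lambda$ independently with probability $p>1/2$. Then $S=[0,1]$, $s=\log(2p)/\log(1/\lambda)$, and $\nu$ is the Bernoulli convolution with parameter $\lambda$. For every such $\lambda$, Theorem~\ref{thm:main} gives $\dim_{qA}F=s$ if $2p\le\lambda^{-\alpha}$, and $\dim_{qA}F=1$ otherwise.

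If $1/\lambda$ is the golden mean $\phi$, then $\alpha=1/\log\phi-1/2$ by \cite{Hu}. Hence $\dim_HF\le s<1=\dim_{qA}F$ for $\phi^{-1/2}<p<\phi/2$. Here no list contains a repeated map.

\subsubsection*{Example 3}
Consider fractal percolation on a $b\times b$ grid, with any supercritical law for the set of retained squares. Its image under $(x,y)\mapsto x+ty$ is generated by maps $x\mapsto(x+i+tj)/b$. If $t$ is rational, or if we project to an axis, then hypothesis (a) holds.

If $t$ is irrational, then (b) holds, as was observed for the Sierpi\'nski gasket in \cite{Ho}. Indeed, distinct words of length $k$ have translations that differ by $b^{-k}(U+tV)$, where $U,V$ are integers of modulus less than $b^k$, not both zero. Let $D$ be a continued fraction denominator of $t$, and choose $k$ with $b^k\le D<b^{k+1}$. Then $|U+tV|\ge1/(2D)\ge b^{-k-1}/2$. So Theorem~\ref{thm:formula} gives the almost sure Assouad spectrum of the projection in each direction.

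\begin{thebibliography}{99}\small

\bibitem{AN} K. B. Athreya and P. E. Ney, \emph{Branching Processes}, Springer, 1972.
\bibitem{BFKR} A. Banaji, J. M. Fraser, I. Kolossv\'ary and A. Rutar, Assouad spectrum of Gatzouras--Lalley carpets, arXiv:2401.07168.
\bibitem{BRT} A. Banaji, A. Rutar and S. Troscheit, Interpolating with generalized Assouad dimensions, arXiv:2308.12975.
\bibitem{BF} J. Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, \emph{Math. Z.} 298 (2021); arXiv:2002.02319.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{DG} F. M. Dekking and G. R. Grimmett, Superbranching processes and projections of random Cantor sets, \emph{Probab. Theory Related Fields} 78 (1988).
\bibitem{F86} K. J. Falconer, Random fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986).
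\bibitem{F89} K. J. Falconer, Projections of random Cantor sets, \emph{J. Theoret. Probab.} 2 (1989).
\bibitem{FFK} K. J. Falconer, J. M. Fraser and A. K\"aenm\"aki, On the Marstrand projection theorem for the Assouad spectrum, arXiv:2606.28830.
\bibitem{Fe} D.-J. Feng, Multifractal analysis of Bernoulli convolutions associated with Salem numbers, \emph{Adv. Math.} 229 (2012).
\bibitem{Fr} J. M. Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2020.
\bibitem{FMT} J. M. Fraser, J. J. Miao and S. Troscheit, The Assouad dimension of randomly generated fractals, \emph{Ergodic Theory Dynam. Systems} 38 (2018).
\bibitem{FT} J. M. Fraser and S. Troscheit, The Assouad spectrum of random self-affine carpets, arXiv:1805.04643.
\bibitem{FY1} J. M. Fraser and H. Yu, New dimension spectra: finer information on scaling and homogeneity, \emph{Adv. Math.} 329 (2018).
\bibitem{FY2} J. M. Fraser and H. Yu, Assouad-type spectra for some fractal families, \emph{Indiana Univ. Math. J.} 67 (2018).
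\bibitem{GL} D. Gatzouras and S. P. Lalley, Statistically self-affine sets: Hausdorff and box dimensions, \emph{J. Theoret. Probab.} 7 (1994).
\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).
\bibitem{Hu} T.-Y. Hu, The local dimensions of the Bernoulli convolution associated with the golden number, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem{KK} S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.
\bibitem{LW} Y.-Y. Liu and J. Wu, A dimensional result for random self-similar sets, \emph{Proc. Amer. Math. Soc.} 130 (2002).
\bibitem{LX} F. L\"u and L.-F. Xi, Quasi-Assouad dimension of fractals, \emph{J. Fractal Geom.} 3 (2016).
\bibitem{MW} R. D. Mauldin and S. C. Williams, Random recursive constructions: asymptotic geometric and topological properties, \emph{Trans. Amer. Math. Soc.} 295 (1986).
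\bibitem{OAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 2026.
\bibitem{PS} Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, \emph{Indiana Univ. Math. J.} 49 (2000).
\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019).
\bibitem{T} S. Troscheit, The quasi-Assouad dimension for stochastically self-similar sets, arXiv:1709.02519.
\bibitem{T2} S. Troscheit, Assouad spectrum thresholds for some random constructions, arXiv:1906.02555.

\end{thebibliography}
\end{document}
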